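\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Move}{\mathit{Move}}
\newcommand{\Drain}{\mathit{Drain}}
\newcommand{\Shuffle}{\mathit{Shuffle}}
\newcommand{\Hunt}{\mathit{Hunt}}
\newcommand{\rk}{\mathrm{rk}}

\title{\bf Asynchronous rendezvous of location-aware agents:\\ The exact exponent of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two anonymous mobile agents start at distinct nodes of the infinite grid of fixed dimension $\delta\ge2$ and have to meet, at a node or inside an edge. They run the same deterministic algorithm, and an adversary controls their speeds. Each agent is \emph{location-aware}: it knows the coordinates of its own starting node, but nothing about the starting node of the other. The cost is the distance travelled until the meeting.

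Let $D$ be the unknown initial distance. Cost $\Omega(D^\delta)$ is needed just to find an agent that does not move, and cost $O(D^\delta\,\mathrm{polylog}\,D)$ has been known to suffice since 2010. \emph{Can the polylogarithmic factor be removed and, if not, which power of $\log D$ is needed?}

We prove that the factor cannot be removed and that the power is $\delta/(\delta+1)$. For every $\varepsilon>0$ we give an algorithm of cost $O(D^\delta(\log D)^{\delta/(\delta+1)+\varepsilon})$, and we show that every algorithm has cost $\Omega(D^\delta(\log D/\log\log D)^{\delta/(\delta+1)})$ for infinitely many $D$. Both bounds also hold for the task of approach in Euclidean space. In the plane, the critical cost is thus $D^2\log^{2/3}D$.

The algorithm builds on the way in which Bouchard, Bournat, Dieudonn\'e, Dubois and Petit make a short route push an agent through a much longer one. The lower bound shows that the remaining cost of pushing is unavoidable.
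\end{abstract}

\section{Introduction}

\subsection{Model and Problem}

We consider two mobile agents in the infinite grid whose nodes are the points of $\Z^\delta$ and whose edges are the unit segments between them. The dimension $\delta\ge 2$ is a constant. Distances are measured in the maximum norm $\|\cdot\|$ unless stated otherwise. Another norm would only change constant factors.

The agents have no labels, leave no marks, and cannot communicate before they meet. They share the system of coordinates, and the only input of an agent is its own starting node. A deterministic algorithm therefore assigns to each node $v$ a \emph{route}, that is, a finite or infinite sequence of consecutive edges starting at $v$. We call the agent that starts at $v$ \emph{agent $v$}.

As in \cite{CPL,BCGIL,BBDDP}, an adversary decides how the routes are walked. It chooses when each agent starts and when each edge traversal is completed. During a traversal, it moves the agent along the edge in any continuous way, possibly with stops and reversals. Every traversal is eventually completed, and an agent with a finite route then stays at its last node. The task of \emph{rendezvous} is to bring the agents to the same point at the same time, whatever the adversary does. The \emph{cost} of an execution is the number of edge traversals started by the two agents before they meet. The cost $F(D)$ of an algorithm is the supremum over all executions from starting nodes at distance at most $D$. The agents do not know $D$.

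The task of \emph{approach} is the geometric version of this problem. The agents start at arbitrary points of $\R^\delta$, their routes are polygonal lines, and they must \emph{see} each other, that is, come within Euclidean distance $1$. The cost is the total length of route covered until then.

\subsection{Our Results}

Throughout the paper, $\gamma=\delta/(\delta+1)$. We prove two bounds, for rendezvous as well as for approach.
\begin{itemize}
\item For every $\varepsilon>0$, some algorithm has cost $F(D)=O(D^\delta\log^{\gamma+\varepsilon}D)$.
\item Every algorithm has cost $F(D)=\Omega(D^\delta(\log D/\log\log D)^{\gamma})$ for infinitely many $D$.
\end{itemize}
Hence cost $O(D^\delta\log^cD)$ is achievable for every $c>\gamma$ and for no $c<\gamma$.

To our knowledge, the best previous bounds were those of Bampas, Czyzowicz, G\k{a}sieniec, Ilcinkas and Labourel \cite{BCGIL}. They gave an algorithm of cost $O(D^\delta\log^{\delta^2+\delta+1}D)$ and noted the lower bound $\Omega(D^\delta)$. In the plane, the exponent of the logarithm was thus known to lie between $0$ and $7$, and we show that it is $2/3$. In particular, meeting an asynchronous agent is asymptotically more expensive than finding a motionless one, even with a global positioning system.

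\subsection{Related Work}

Deterministic rendezvous is surveyed in \cite{Pelc}. We discuss the asynchronous scenario, where the results differ according to the way symmetry is broken.

Most papers give the agents distinct labels. De Marco et al.\ \cite{DGKKPV} introduced the asynchronous model in graphs and studied lines and rings, and Stachowiak \cite{Sta} improved their bounds on the line. Czyzowicz, Pelc and Labourel \cite{CPL} proved that rendezvous is feasible in every connected countable graph. Dieudonn\'e, Pelc and Villain \cite{DPV} obtained polynomial cost in finite graphs, by letting each agent force the other to make progress. Pattanayak \cite{Pat} recently proved an $\Omega(n^4)$ lower bound in anonymous $n$-node graphs, which carries over to asynchronous cost. For labeled agents at known distance in the oriented grid, Dieudonn\'e and Pelc \cite{DP} separated the synchronous and asynchronous costs. Bampas et al.\ \cite{BBCILPT} characterized the pairs of walks that force a meeting. None of these works gives a lower bound above $D^\delta$ in our setting.

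Symmetry can also be broken by coordinates. The synchronous version of this scenario is studied in \cite{CCGKM}. The asynchronous version is due to Collins, Czyzowicz, G\k{a}sieniec and Labourel \cite{CCGL}, who achieved cost $O(D^{2+\varepsilon})$ in the plane. Their result was improved and extended to all dimensions in \cite{BCGIL}. These two papers are the closest to ours. We take from them the use of a hierarchy of cells centered at the corners of coarser and coarser grids. Our thin overlaps between neighboring tiles are also in the spirit of \cite{BCGIL}.

Our main tool comes from Bouchard, Bournat, Dieudonn\'e, Dubois and Petit \cite{BBDDP}, who solved approach at polynomial cost for labeled agents \emph{without} coordinates. They say that a route \emph{pushes} another one if performing the first forces the other agent to finish the second or be met. Their key observation is that an arbitrarily long sequence of round trips along two fixed routes is pushed by one round trip along each. Thus a route can be strong at pushing, because it repeats itself many times, and still be cheap to push. Lemma~\ref{lem:slide} below is a form of their observation, and our final meeting argument is their argument for routes $X\overline X$. What we add is a construction in which almost all moves of all agents, at all scales, go back and forth along a common track, together with the matching lower bound.

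\subsection{Roadmap}

Section~\ref{sec:pre} introduces notation and relates the two tasks. Section~\ref{sec:idea} explains the algorithm informally, and Sections~\ref{sec:bas} and~\ref{sec:main} define it. Section~\ref{sec:proof} proves its correctness and bounds its cost. Section~\ref{sec:lb}, which can be read independently of Sections~\ref{sec:idea} to~\ref{sec:proof}, proves the lower bound. Section~\ref{sec:ccl} concludes.

\section{Preliminaries}\label{sec:pre}

The next proposition lets us prove the upper bound for rendezvous only, and the lower bound for approach only.

\begin{proposition}\label{prop:red}
A rendezvous algorithm of cost $F$ yields an approach algorithm of cost at most $F(\delta D+1)+1$. Moreover, for starting points in $\Z^\delta$, it is itself an approach algorithm of cost at most $F(D)$.
\end{proposition}

\begin{proof}
The second statement is immediate. For the first, each agent goes straight to a nearest point of $\frac1\delta\Z^\delta$, which is at Euclidean distance at most $1/2$. It then runs the rendezvous algorithm in that finer grid. Regard an agent that is on its first segment as waiting at the end of that segment. This gives a legal execution in the grid, from nodes at most $\delta D+1$ grid units apart. When the agents of this execution are at the same point, the real agents see each other.
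\end{proof}

We write a finite route as a sequence of nodes $W=(v_0,\dots,v_n)$. Its length is $|W|=n$ and its \emph{positions} are $0,\dots,n$. One node may occur at many positions. A \emph{factor} of $W$ is a contiguous part of it, $\overline W$ is the reverse route, and a \emph{round trip} on $W$ is $W\overline W$. We denote by $P(u,v)$ the shortest path from $u$ to $v$ that corrects the coordinates in increasing order.

\paragraph{Scales.} The algorithm has an integer parameter $g\ge1$, which will be $\lceil\delta/\varepsilon\rceil$. In Sections~\ref{sec:pre} to~\ref{sec:proof}, hidden constants may depend on $\delta$ and $g$. Put
\[
q=(\delta+1)g,\qquad w=2q,\qquad \rho_j=2\lceil j^{1/q}\rceil,\qquad s_0=1,\qquad s_j=\rho_js_{j-1}\quad(j\ge1).
\]
Each $\rho_j$ is even, and $2j^{1/q}\le\rho_j\le4j^{1/q}$. Consequently, for $j\ge1$ and $m\ge0$,
\begin{equation}\label{eq:ratio}
j^{1/(\delta+1)}\le \frac{s_{j+g}}{s_j}=O\big(j^{1/(\delta+1)}\big),
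\qquad\qquad \frac{s_{m+w}}{s_m}\ge(m+1)^2 .
\end{equation}

\paragraph{Tiles and anchors.} An \emph{$h$-tile}, or tile of \emph{level} $h$, is a closed cube $T=o_T+[0,s_h]^\delta$ whose \emph{base} $o_T$ belongs to $s_h\Z^\delta$. It \emph{owns} the nodes of $o_T+[0,s_h)^\delta$. We write $t_h(v)$ for the $h$-tile that owns $v$. A tile is contained in exactly one tile of each higher level, and a node belongs to at most $2^\delta$ tiles of each level.

The \emph{anchor} $x_j(v)$ is the point $x\in s_j\Z^\delta$ such that $v\in x+[-s_j/2,s_j/2)^\delta$. It is a corner of $t_j(v)$, and $x_0(v)=v$. A level $j\ge1$ is \emph{irregular} for $v$ if $x_j(v)$ belongs to more than one $(j+g)$-tile, that is, if some coordinate of $x_j(v)$ is a multiple of $s_{j+g}$. Otherwise it is \emph{regular}.

\begin{lemma}\label{lem:anchor}
\begin{enumerate}
\item[(i)] If $i<j$, then $x_j(v)$ depends only on $t_i(v)$.
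\item[(ii)] If $i\le j\le h$, then every $h$-tile that contains $x_i(v)$ contains $x_j(v)$.
\item[(iii)] If $\|u-v\|\le D$, $j_0\ge1$ and $s_{j_0}\ge2D$, then $x_j(u)=x_j(v)$ for some $j\in[j_0,j_0+\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j$, the number $s_j/2$ is a multiple of $s_i$. So the cube $x_j(v)+[-s_j/2,s_j/2)^\delta$ contains all the nodes owned by $t_i(v)$, which proves (i). Its closure contains $t_i(v)$, hence $\|x_i(v)-x_j(v)\|\le s_j/2$. An interval with endpoints in $s_j\Z$ that comes within $s_j/2$ of a multiple of $s_j$ contains that multiple. This proves (ii).

For (iii), suppose that $x_j(u)$ and $x_j(v)$ differ in coordinate $c$. Then the interval $(\min(u_c,v_c),\max(u_c,v_c)]$ contains an odd multiple of $s_j/2$. If this also happened at a level $j'>j\ge j_0$, the interval would contain a multiple of $s_j$ as well. These two points are at least $s_j/2\ge D$ apart, which is impossible in a half-open interval of length at most $D$. So each coordinate separates the anchors at no more than one level $j\ge j_0$.
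\end{proof}

\section{Idea of the algorithm}\label{sec:idea}

\subsection{Informal Description in a Nutshell}

An agent works in phases. In Phase $j$ it goes to its anchor $x$ of level $j$, follows a route $\Hunt(j,x)$, and backtracks along that route. Soon after $s_j$ exceeds $D$, the two agents have the same anchor and hence the same route. If they are on it at the same time, they meet. The difficulty is that the slower agent may still be in a much earlier phase. So $\Hunt(j,x)$ must push every agent anchored at $x$ through all its earlier phases. Those phases contain pushing routes too, and a naive recursion multiplies the cost by a constant at each level.

To avoid this, we give each tile a \emph{track}. This is a route that visits the whole tile, has length proportional to its volume, and contains the tracks of all its subtiles. As long as an agent only moves back and forth along a track, one traversal of the track pushes it, however long it moves. But two neighboring nodes can be very far apart along a track, so agents must sometimes \emph{switch} to another place of the track where the same node occurs. Each switch may cost the pursuer one more traversal.

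The exponent comes from balancing these two costs. In Phase $j$, let an agent travel along the track of a tile $G$ times wider than $s_j$. This costs $(Gs_j)^\delta$, and a switch is needed only when the anchor is on the border of that large tile. For a typical agent, this occurs in about $j/G$ of the first $j$ phases. Pushing it through these phases takes about $j/G$ traversals of a track of length $s_j^\delta$. The total $(G^\delta+j/G)s_j^\delta$ is smallest for $G\approx j^{1/(\delta+1)}$, which is the ratio $s_{j+g}/s_j$. It is then about $j^\gamma s_j^\delta$.

\subsection{Under the hood}

Three obstacles remain.

First, the old phases of an agent may straddle the border of its tile. So, once every $w$ levels, we add to the tracks a thin layer of \emph{guest} tiles from across the border. The layers are thin enough for their total overhead to be a constant factor. Thanks to them, all but the last $3w$ phases of an agent can be pushed without leaving the track of one tile.

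Second, some agents have far more irregular levels than a typical one. The tiles where they start are very rare, so Pattern $\Drain$ can afford many additional round trips there. These round trips stay on the track, and hence do not make $\Drain$ harder to push.

Third, the last $3w$ phases of an agent really use several tracks. To push them, the pursuer must switch as well, and the number of switches threatens to grow exponentially with the level. Pattern $\Shuffle$ prevents this with nested loops. Its outer loop deals with the borders that guests have not yet bridged, and its number of iterations is reset every $w$ levels. The inner loops are then bounded in terms of the outer one.

\section{Basic patterns}\label{sec:bas}

The patterns use the following constants, which depend only on $\delta$ and $g$. Let $\nu=2^{\delta+3}$ and, for $1\le k\le w$,
\begin{equation}\label{eq:const}
\alpha_k=3+\nu\sum_{l=1}^{k-1}\alpha_l,\qquad
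\beta_k=3+3w\nu\alpha_w+\nu\sum_{l=1}^{k-1}\alpha_l\beta_l,\qquad
\kappa=2+3w\nu\alpha_w\beta_w .
\end{equation}
The $\alpha_k$ are defined first, then the $\beta_k$. Both sequences are increasing.

\subsection{Tracks}

The \emph{children} of an $h$-tile $T$, for $h\ge1$, are the $(h-1)$-tiles contained in $T$. If $h=m+1$ where $m\ge0$ is a multiple of $w$, the \emph{guests} of $T$ are the $m$-tiles that intersect $T$ and are not contained in the $(m+w)$-tile containing $T$. Tiles of other levels have no guests.

The \emph{track} $L(T)$ is a closed route from $o_T$. For a $0$-tile, it is a shortest closed route through all its corners. For a tile of higher level, it is the concatenation of the routes
\[
P(o_T,o_t)\;L(t)\;\overline{P(o_T,o_t)}
\]
over all children and guests $t$ of $T$, in lexicographic order of their bases.

Every node of $T$ occurs on $L(T)$. If $t\subseteq T$ are tiles, then the chain of children from $T$ down to $t$ determines one occurrence of $L(t)$ as a factor of $L(T)$. Through this occurrence, we regard the positions of $L(t)$ as positions of $L(T)$.

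\subsection{Pattern $\Move$}

An agent keeps a \emph{pointer} $(T,p)$. Here $T$ is a tile, and $p$ is a position of $L(T)$ whose node is the current node of the agent. The pointer changes in three ways.
\begin{itemize}
\item A \emph{slide} changes $p$ by $\pm1$, and the agent traverses the corresponding edge.
\item A \emph{lift} replaces $T$ by the tile of the next level that contains it, and keeps the position.
\item A \emph{switch} replaces $(T,p)$ by $(T',p')$, where $T'\ne T$ has the same level and $p'$ has the same node as $p$.
\end{itemize}
Only slides move the agent. Pattern $\Move(x,t)$ brings the pointer to the start of $L(t)$. It is only called when both tiles $T$ and $T'$ below contain the node $x$.

\begin{algorithm}[H]
\caption{Pattern $\Move(x,t)$}
\begin{algorithmic}[1]
\STATE Let $T$ be the tile of the pointer, and $T'$ the tile of the same level that contains $t$
\IF{$T'\neq T$}
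\STATE Slide to the first position of $L(T)$ whose node is $x$
\STATE Switch to the first position of $L(T')$ whose node is $x$
\ENDIF
\STATE Slide to the first position of $L(t)$
\end{algorithmic}
\end{algorithm}

\subsection{Pattern $\Drain$}

Put $u_j=\lceil6(\delta+1)j^\gamma\rceil$ and $n_j=(g+1)u_j+g$. For $0\le h\le j$, an $h$-tile is \emph{$j$-crowded} if at least $n_j$ of the levels $h+1,\dots,j$ are irregular for the nodes it owns. By Lemma~\ref{lem:anchor}(i), this does not depend on the choice of the node.

Pattern $\Drain(t)$ begins and ends with the pointer at the start of $L(t)$. It consists of slides only.

\begin{algorithm}[H]
\caption{Pattern $\Drain(t)$, for a $j$-tile $t$}
\begin{algorithmic}[1]
\STATE Slide to the end of $L(t)$. On the way, for each $h\le j$ and each $j$-crowded $h$-tile $t'\subseteq t$, make $\kappa h$ round trips on $L(t')$ upon reaching its first position \label{l:local}
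\STATE Slide back to the start of $L(t)$
\STATE Make $\kappa(n_j+3w)$ round trips on $L(t)$ \label{l:global}
\end{algorithmic}
\end{algorithm}

\subsection{Pattern $\Shuffle$}

Pattern $\Shuffle(j,x)$ alternates between the $(j+g)$-tiles that contain $x$. Here and below, tiles are enumerated in lexicographic order of their bases.

\begin{algorithm}[H]
\caption{Pattern $\Shuffle(j,x)$}
\begin{algorithmic}[1]
\STATE Write $j+g=m+k$, where $m$ is a multiple of $w$ and $1\le k\le w$
\FOR{$\alpha_k$ iterations}
\FOR{each $(m+w)$-tile $\Sigma$ containing $x$}
\FOR{$\beta_k$ iterations}
\FOR{each $(j+g)$-tile $T\subseteq\Sigma$ containing $x$}
\STATE Execute $\Move(x,T)$, then make $\kappa$ round trips on $L(T)$
\ENDFOR
\ENDFOR
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Main Algorithm}\label{sec:main}

Agent $v$ runs Algorithm RV until the meeting. Iteration $j$ of its loop is called \emph{Phase $j$}.

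\begin{algorithm}[H]
\caption{RV, for agent $v$}
\begin{algorithmic}[1]
\STATE Set the pointer to the tile $t_g(v)$ and the first position of $L(t_0(v))$
\FOR{$j=1,2,3,\dots$}
\STATE $x\leftarrow x_j(v)$
\STATE Lift the pointer, then execute $\Move(x,t_j(x))$
\STATE Execute $\Hunt(j,x)$
\STATE Undo the slides and switches of $\Hunt(j,x)$ in reverse order
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\Hunt(j,x)$}
\begin{algorithmic}[1]
\FOR{each $j$-tile $t$ containing $x$}
\STATE Execute $\Move(x,t)$, then $\Drain(t)$
\ENDFOR
\STATE Execute $\Shuffle(j,x)$
\STATE Execute $\Move(x,t_j(x))$
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:ok}
After the lift of Phase $j$, the tile of the pointer is a $(j+g)$-tile that contains $x_{j-1}(v)$. By Lemma~\ref{lem:anchor}(ii), it contains $x_j(v)$. Every $\Move$ of the phase leads to a $(j+g)$-tile containing $x_j(v)$, so all calls are legitimate. Moreover, $\Hunt(j,x)$ always starts with the tile $t_{j+g}(x)$ and the first position of $L(t_j(x))$. Hence its route depends only on $j$ and $x$.
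\end{remark}

\section{Proof of correctness and cost analysis}\label{sec:proof}

We first bound the number of switches and locate the parts of a route that lie between them. We then show what $\Drain$ and $\Shuffle$ push. Correctness follows, and the cost is computed last.

\subsection{Properties of the basic patterns}

\subsubsection{Vocabulary}

A route $Z=(z_0,\dots,z_n)$ \emph{slides on} a route $W$ if there are positions $p_0,\dots,p_n$ of $W$ such that $|p_{i+1}-p_i|=1$ and $z_i$ is the node at position $p_i$. In that case $Z$ also slides on every route that has $W$ as a factor.

A \emph{portion} is a contiguous part of the execution of an agent. We identify it with the route that it produces. The beginning of the whole route is considered reached at time $0$. The next definition is adapted from \cite{BBDDP}.

\begin{definition}
Let $Z$ be a portion of agent $v$. A route $W$ \emph{pushes} $Z$ if the following holds in every execution. If $v$ has reached the beginning of $Z$ when the other agent starts to follow $W$, then, by the time that agent finishes $W$, either $v$ has reached the end of $Z$ or the agents have met.
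\end{definition}

Pushing composes. If $W_1,\dots,W_n$ push consecutive portions $Z_1,\dots,Z_n$ respectively, then every route that contains $W_1,\dots,W_n$ as disjoint factors, in this order, pushes $Z_1\cdots Z_n$. We use this fact without further mention.

\begin{lemma}\label{lem:slide}
If $Z$ slides on $W$, then $W$ pushes $Z$.
\end{lemma}

\begin{proof}
Suppose that $v$ is inside $Z$ during the whole time interval in which the other agent follows $W$. Extend the positions of $W$ linearly along the edges. Each agent then has a position in $[0,|W|]$ that is a continuous function of time. The position of the other agent goes from $0$ to $|W|$, so the two positions are equal at some time. Equal positions give the same point of the grid.
\end{proof}

\subsubsection{Switches and stretches}

Consider Phase $j$, and write $j+g=m+k$ as in $\Shuffle$. A switch of this phase is \emph{major} if its two tiles lie in different $(m+w)$-tiles.

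\begin{lemma}\label{lem:switch}
Phase $j$ of agent $v$ contains at most $\nu\alpha_k\beta_k$ switches, and at most $\nu\alpha_k$ of them are major. It contains no switch if level $j$ is regular for $v$.
\end{lemma}

\begin{proof}
A call to $\Move$ makes at most one switch, and switches occur nowhere else in $\Hunt$. There are at most $2^\delta\alpha_k\beta_k$ calls in $\Shuffle$ and $2^\delta+1$ other calls in $\Hunt$. With the backtrack and the first $\Move$ of the phase, this gives at most $3+2^{\delta+1}+2^{\delta+1}\alpha_k\beta_k\le\nu\alpha_k\beta_k$ switches.

In one iteration of the outer loop of $\Shuffle$, only the first $\Move$ made for each $\Sigma$ can cause a major switch. So there are at most $3+2^{\delta+1}+2^{\delta+1}\alpha_k\le\nu\alpha_k$ major switches.

If level $j$ is regular, only one $(j+g)$-tile contains the anchor, and no switch takes place.
\end{proof}

A \emph{stretch} is a portion without any switch. By Lemma~\ref{lem:switch} and~\eqref{eq:const}, a phase has at most $\kappa-2$ switches. Hence, for $n\ge1$, any sequence of consecutive phases with at most $n$ irregular levels splits into at most $\kappa n$ stretches.

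Let $Z$ be a stretch of agent $v$ within Phases $1,\dots,i$, and let $h\ge i+g$. During $Z$, the tile of the pointer changes only by lifts. So all these tiles lie in one $h$-tile, which we denote by $[Z]_h$, and $Z$ slides on $L([Z]_h)$. By Remark~\ref{rem:ok}, the tile $[Z]_h$ contains an anchor $x_{i'}(v)$ with $i'\le i$.

\begin{lemma}\label{lem:guest}
Let $m$ be a multiple of $w$, and let $Z$ be a stretch of agent $v$ within Phases $1,\dots,m-g$. Then $[Z]_m$ is contained in $t_{m+w}(v)$ or is a guest of $t_{m+1}(v)$.
\end{lemma}

\begin{proof}
The tile $[Z]_m$ contains an anchor $x_i(v)$ with $i\le m$. This anchor is a corner of $t_i(v)\subseteq t_{m+1}(v)$, so $[Z]_m$ intersects $t_{m+1}(v)$. The statement now follows from the definition of guests.
\end{proof}

\begin{lemma}\label{lem:old}
If $h>3w$, then every stretch of agent $v$ within Phases $1,\dots,h-3w$ slides on $L(t_h(v))$.
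\end{lemma}

\begin{proof}
Let $Z$ be such a stretch, and let $m$ be the multiple of $w$ with $h-2w<m\le h-w$. Since $g\le w$, we have $h-3w\le m-g$, and Lemma~\ref{lem:guest} applies. In both of its cases, $L([Z]_m)$ is a factor of $L(t_{m+w}(v))$. The latter is a factor of $L(t_h(v))$.
\end{proof}

\subsection{Agents synchronizations}

The first lemma of this subsection handles the old phases of an agent, and the second handles its recent phases.

\begin{lemma}\label{lem:drain}
If $j>3w$, then $\Drain(t_j(v))$ pushes Phases $1,\dots,j-3w$ of agent $v$.
\end{lemma}

\begin{proof}
Let $h$ be the largest level such that $t_h(v)$ is $j$-crowded, and let $h=0$ if there is none. We claim that at most $n_j$ of the levels $h+1,\dots,j$ are irregular for $v$. If no tile $t_{h'}(v)$ is $j$-crowded, this holds because $t_0(v)$ is not. Otherwise, $h<j$ and it holds because $t_{h+1}(v)$ is not.

If $h>3w$, then Phases $1,\dots,h-3w$ split into at most $\kappa h$ stretches. By Lemmas~\ref{lem:old} and~\ref{lem:slide}, each of them is pushed by one round trip on $L(t_h(v))$. So line~\ref{l:local} of $\Drain$ pushes these phases.

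In all cases, it remains to push Phases $\max(1,h-3w+1),\dots,j-3w$. At most $n_j+3w$ of their levels are irregular, so they split into at most $\kappa(n_j+3w)$ stretches. By the same two lemmas, each is pushed by one round trip on $L(t_j(v))$. So line~\ref{l:global} pushes them.
\end{proof}

\begin{lemma}\label{lem:shuffle}
Let $x=x_j(v)$. Let $Y$ be the portion of agent $v$ that goes from the beginning of Phase $\max(1,j-3w+1)$ to the beginning of its execution of $\Hunt(j,x)$. Then $\Shuffle(j,x)$ pushes $Y$.
\end{lemma}

\begin{proof}
Write $j+g=m+k$ as in the pattern. The portion $Y$ involves at most $3w$ phases, and it contains at most one switch of Phase $j$. Call Phase $i$ \emph{early} if $i+g\le m$, and \emph{late} otherwise. Cut $Y$ at every switch, and also between its last early phase and its first late phase if both exist. This divides $Y$ into early stretches followed by late stretches.

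We assign to each stretch $Z$ a \emph{host}, which is a $(j+g)$-tile.
\begin{itemize}
\item If $Z$ is late, or if $Z$ is early and $[Z]_m\subseteq t_{m+w}(v)$, its host is $[Z]_{j+g}$.
\item Otherwise, $Z$ is early and $[Z]_m$ is a guest of $t_{m+1}(v)$, by Lemma~\ref{lem:guest}. Its host is $t_{j+g}(v)$.
\end{itemize}
In both cases $Z$ slides on the track of its host. The host contains an anchor $x_i(v)$ with $i\le j$, so it contains $x$ by Lemma~\ref{lem:anchor}(ii). Call \emph{region} of $Z$ the $(m+w)$-tile containing its host. We now make three counts, using Lemma~\ref{lem:switch} and~\eqref{eq:const}.

\emph{Changes of region.} All early stretches have the region $t_{m+w}(v)$. Between two late stretches, the region changes only at a major switch. A late Phase $i<j$ satisfies $i+g=m+l$ with $1\le l<k$. We add one change for the cut between early and late phases, and one for Phase $j$. So the region changes at most $2+\nu\sum_{l<k}\alpha_l=\alpha_k-1$ times.

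\emph{Changes of host.} The host of an early stretch $Z$ depends only on $[Z]_m$. Consider a switch of an early Phase $i$ between tiles that lie in different $m$-tiles. Write $i+g=m'+k'$, where $m'$ is a multiple of $w$ and $1\le k'\le w$. Then $m'+w\le m$, so this switch is major. Hence the host changes at most $3w\nu\alpha_w$ times among the early stretches. Counting all the remaining cuts, it changes at most $3w\nu\alpha_w+2+\nu\sum_{l<k}\alpha_l\beta_l=\beta_k-1$ times in total.

\emph{Number of stretches.} There are at most $3w\nu\alpha_w\beta_w+1=\kappa-1$ cuts, hence at most $\kappa$ stretches.

We conclude by going through the loops of $\Shuffle$ from the inside out. By Lemma~\ref{lem:slide} and the third count, $\kappa$ round trips on $L(T)$ push any sequence of consecutive stretches with host $T$. By the second count, a sequence of consecutive stretches with region $\Sigma$ consists of at most $\beta_k$ such sequences. Each iteration of the $\beta_k$-loop for $\Sigma$ treats every possible host in $\Sigma$, so this loop pushes the whole sequence. By the first count, $Y$ consists of at most $\alpha_k$ sequences with constant region. Each iteration of the outer loop treats every possible region, so the outer loop pushes $Y$.
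\end{proof}

\subsection{Correctness of Algorithm RV}

\begin{theorem}\label{th:correct}
If $j\ge1$ and $x_j(u)=x_j(v)$, then agents $u$ and $v$ meet by the time either of them completes Phase $j$. In particular, Algorithm RV solves rendezvous.
\end{theorem}

\begin{proof}
Let $x$ be the common anchor and $H$ the route of $\Hunt(j,x)$. By Remark~\ref{rem:ok}, Phase $j$ of both agents ends with $H\overline H$. Suppose for contradiction that they have not met by the first time $\theta_2$ at which one of them completes Phase $j$.

Let $\theta_1$ be the first time at which an agent, say $u$, completes $H$. The tile $t_j(v)$ contains $x$, so $H$ contains $\Drain(t_j(v))$ and, later, $\Shuffle(j,x)$. By Lemmas~\ref{lem:drain} and~\ref{lem:shuffle}, agent $v$ has reached the beginning of its own copy of $H$ at time $\theta_1$. Thus both agents are inside $H\overline H$ throughout $[\theta_1,\theta_2]$. Their positions on $H$ are continuous functions $p_u,p_v$ with values in $[0,|H|]$, and $p_u(\theta_1)=|H|\ge p_v(\theta_1)$.

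If $u$ completes the phase at time $\theta_2$, then $p_u(\theta_2)=0\le p_v(\theta_2)$. If $v$ does, then $p_v=|H|\ge p_u$ at some time of $[\theta_1,\theta_2]$. In both cases $p_u=p_v$ at some time of this interval, a contradiction.

The last statement follows from Lemma~\ref{lem:anchor}(iii).
\end{proof}

\subsection{Cost analysis}

\begin{theorem}\label{th:cost}
The cost of Algorithm RV is $O(D^\delta\log^{\gamma+\delta/g}D)$.
\end{theorem}

\begin{proof}
We begin with two claims.

\begin{claim}\label{cl:track}
There is a constant $\lambda$ such that $|L(T)|\le\lambda s_h^\delta$ for every $h$ and every $h$-tile $T$.
\end{claim}

Let $\lambda_h$ be the supremum of $|L(T)|/s_h^\delta$ over all $h$-tiles. An $h$-tile has at most $(\rho_h+2)^\delta\le(2\rho_h)^\delta$ children and guests, and each path $P(o_T,o_t)$ has length at most $\delta s_h$. So the total length of these paths and their reverses, divided by $s_h^\delta$, is at most
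\[
\eta_h=2^{\delta+1}\delta\,s_h/s_{h-1}^\delta\le2^{\delta+1}\delta\,\rho_h/s_{h-1}.
\]
The inequality uses $\delta\ge2$. As $s_{h-1}\ge2^{h-1}$ and $\rho_h\le4h$, the series $\sum_h\eta_h$ converges.

Let $m$ be a multiple of $w$, let $1\le k\le w$, and put $r=s_{m+k}/s_m$. Unfold the track of an $(m+k)$-tile $T$ down to level $m$. Besides connecting paths, it consists of the tracks of the $r^\delta$ tiles of level $m$ inside $T$, and of the tracks of the guests of the $(m+1)$-tiles inside $T$. Such a guest intersects $T$ without being contained in it. There are at most $(r+2)^\delta-r^\delta\le3^\delta r^{\delta-1}$ such tiles, and each is a guest of at most $2^\delta$ tiles. Therefore
\[
\lambda_{m+k}\le\Big(1+\frac{6^\delta}{r}\Big)\lambda_m+\sum_{h=m+1}^{m+k}\eta_h .
\]
For $k=w$, we have $r\ge(m+1)^2$ by~\eqref{eq:ratio}. The product of the factors $1+6^\delta/(m+1)^2$ converges, so $\lambda_m$ is bounded over the multiples of $w$. The same inequality then bounds $\lambda_h$ for all $h$, which proves the claim.

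\begin{claim}\label{cl:crowd}
For each $h\le j$, a $j$-tile contains at most $(g+1)2^{-u_j}(s_j/s_h)^\delta$ tiles of level $h$ that are $j$-crowded.
\end{claim}

Choose $v$ uniformly among the nodes owned by the $j$-tile. It suffices to show that $v$ has $n_j$ or more irregular levels in $[1,j]$ with probability at most $(g+1)2^{-u_j}$.

For each coordinate $c$, write $v_c\bmod s_j=\sum_{l=1}^jz_{c,l}\,s_{l-1}$ with $0\le z_{c,l}<\rho_l$. These digits are independent and uniform. A level $i\le j-g$ is irregular exactly when some $v_c$ is congruent modulo $s_{i+g}$ to an integer of $[-s_i/2,s_i/2)$. By~\eqref{eq:ratio}, this event has probability at most $\delta s_i/s_{i+g}\le\delta\,i^{-1/(\delta+1)}$. The sum of these probabilities is at most
\[
M=\delta j^\gamma/\gamma=(\delta+1)j^\gamma\le u_j/6 .
\]
Since $s_i/2$ is a multiple of $s_{i-1}$, the event depends only on the digits $z_{c,l}$ with $i\le l\le i+g$. So the events for the levels in one residue class modulo $g+1$ are independent. The probability that at least $u_j$ of them occur is at most $M^{u_j}/u_j!\le(eM/u_j)^{u_j}\le2^{-u_j}$.

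If $n_j$ levels of $[1,j]$ are irregular, then at least $(g+1)u_j$ of them are at most $j-g$, and some residue class contains $u_j$ of those. A union bound over the classes proves the claim.

\medskip
We can now bound the length of Phase $j$. By the two claims, the round trips of line~\ref{l:local} of $\Drain$ have total length at most
\[
\sum_{h=0}^j(g+1)2^{-u_j}(s_j/s_h)^\delta\cdot2\kappa h\lambda s_h^\delta=O\big(j^22^{-u_j}s_j^\delta\big)=O(s_j^\delta).
\]
The rest of $\Drain$ has length $O(n_js_j^\delta)=O(j^\gamma s_j^\delta)$. Apart from $2^\delta$ calls to $\Drain$ and their backtracks, the phase makes a constant number of calls to $\Move$ and of round trips on tracks of level $j+g$. Each has length $O(s_{j+g}^\delta)$, which is $O(j^\gamma s_j^\delta)$ by~\eqref{eq:ratio}. Since $s_j$ at least doubles at each level, Phases $1,\dots,j$ together have length $O(j^\gamma s_j^\delta)$.

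Let the agents start at distance at most $D$, and let $j_0$ be the least level with $s_{j_0}\ge2D$. By Lemma~\ref{lem:anchor}(iii) and Theorem~\ref{th:correct}, they meet by the time either of them completes Phase $j=j_0+\delta$. We have $j=O(\log D)$ and
\[
s_j\le s_{j_0-1}\,(4j^{1/q})^{\delta+1}=O(D\,j^{1/g}).
\]
The cost is therefore $O(j^\gamma s_j^\delta)=O(D^\delta\log^{\gamma+\delta/g}D)$.
\end{proof}

\section{Lower bound}\label{sec:lb}

We show that an agent has to push its neighbors through many scales, and that at each scale this makes it return to a noticeable fraction of the nodes around it. The reason is that, in whatever order it deals with these nodes, many of them have a nearby node that comes much later. The notation of this section is independent of that of the algorithm.

\subsection{Orderings of a cube}

A \emph{cube of side $\ell$} is a translate of $\{0,\dots,\ell-1\}^\delta$ in $\Z^\delta$. The following lemma is an isoperimetric inequality, proved by the classical method of canonical paths.

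\begin{lemma}\label{lem:order}
Let $\Gamma\ge1$, $\sigma\ge1$ and $Y\ge16\delta6^\delta\Gamma$ be integers. Let $B$ be a cube of side $Y\sigma$, and let $\rk:B\to\{1,\dots,|B|\}$ be a bijection. Call $x\in B$ \emph{exposed} if some $y\in B$ satisfies
\[
\rk(y)-\rk(x)>\Gamma\,(\|x-y\|+\sigma)^\delta .
\]
Then at least $|B|/(32\delta\,\Gamma^{1/\delta})$ nodes are exposed.
\end{lemma}

\begin{proof}
Let $\varphi$ be the fraction of exposed nodes. We may assume $\varphi\le1/8$. Divide $B$ into $Y^\delta$ cubes of side $\sigma$, called cells. A cell is \emph{full} if all its nodes are exposed, so at most a fraction $\varphi$ of the cells are full.

Choose $x,y\in B$ independently and uniformly. Join their cells by the path of cells that corrects the coordinates in increasing order. Each of its $\delta$ legs lies in a row of $Y$ cells, and that row is uniformly distributed among the rows of its direction. So the expected number of full cells on the path is at most $\delta Y\varphi$. Consider three events.
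\begin{itemize}
\item The path has more than $4\delta Y\varphi$ full cells. This has probability at most $1/4$.
\item One of $x,y$ is exposed. This has probability at most $2\varphi\le1/4$.
\item We have $|\rk(x)-\rk(y)|<|B|/8$. This has probability at most $1/4+1/|B|<1/2$.
\end{itemize}
We can thus fix $x$ and $y$ for which none of them occurs.

Form a sequence $x=z_0,z_1,\dots,z_l=y$ by taking one unexposed node in each intermediate cell of the path that is not full. Then $l\le\delta Y$. Let $f_i$ be the number of full cells of the path between $z_{i-1}$ and $z_i$. We have $\|z_i-z_{i-1}\|\le(f_i+2)\sigma$ and $\sum_if_i\le4\delta Y\varphi$. Neither $z_{i-1}$ nor $z_i$ is exposed, so
\[
|\rk(z_i)-\rk(z_{i-1})|\le\Gamma\sigma^\delta(f_i+3)^\delta\le\Gamma\sigma^\delta\big((2f_i)^\delta+6^\delta\big).
\]
Summing over $i$ and dividing by $\sigma^\delta$ gives
\[
Y^\delta/8\le\Gamma(8\delta Y\varphi)^\delta+\Gamma\,6^\delta\delta Y .
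\]
The last term is at most $Y^2/16\le Y^\delta/16$. Hence $(8\delta\varphi)^\delta\ge1/(16\Gamma)$. The lemma follows because $16^{1/\delta}\le4$.
\end{proof}

\subsection{The adversary}

\begin{theorem}\label{th:lb}
There is a constant $c>0$, depending only on $\delta$, with the following property. Let $F$ be the cost of any approach algorithm for starting points in $\Z^\delta$. For every sufficiently large $n$, some integer $D\in[1,n]$ satisfies
\[
F(D)\ge c\,D^\delta\Big(\frac{\log n}{\log\log n}\Big)^{\gamma}.
\]
In particular, $F(D)\ge c\,D^\delta(\log D/\log\log D)^\gamma$ for infinitely many $D$.
\end{theorem}

\begin{proof}
We may assume that $F$ is finite everywhere. The values of $D$ given by the first statement then tend to infinity with $n$, so the second statement follows from the first.

Let $K$ be the least positive integer such that $F(D)\le KD^\delta$ for all integers $D\in[1,n]$. It suffices to prove that $K=\Omega((\log n/\log\log n)^\gamma)$, and we may assume $K\le\log n$. Put
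\[
\Gamma=2\cdot13^\delta K,\qquad Y=16\delta6^\delta\Gamma,\qquad\sigma_i=Y^{2i},\qquad m_i=K(2\sigma_i/Y)^\delta\quad(i\ge1).
\]
Let $p$ be the largest integer with $2\sigma_p\le n$. Since $\log Y=O(\log\log n)$, we have $p=\Omega(\log n/\log\log n)$. Finally, let $\Lambda=K(2\sigma_p)^\delta+1$.

\paragraph{The instance.} Two agents whose routes have length at most $\Lambda$ can see each other only if they start within distance $2\Lambda+1$. So only finitely many nodes have such a route. Far from these nodes, choose a cube $Q$ of side $\sigma_p$ and a node $a$ whose distance to every node of $Q$ lies between $\sigma_p$ and $2\sigma_p$. The routes of $a$ and of all nodes of $Q$ are then longer than $\Lambda$. Let $R_v(\theta)$ denote the point of the route of $v$ after length $\theta$.

For $b\in Q$ and an integer $m\ge0$, call an integer $t\in[0,\Lambda]$ \emph{$(b,m)$-safe} if the adversary can move agents $a$ and $b$ forward so that $a$ covers length exactly $t$, $b$ covers length at most $m$, and they never see each other. The value $0$ is safe, and so is every value below a safe one. The value $\Lambda$ is not safe, because $\Lambda>F(2\sigma_p)$. Let $\tau(b,m)$ be the least value that is not $(b,m)$-safe. It is nondecreasing in $m$.

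For an integer $t\in[0,\Lambda]$, we say that \emph{$a$ passes the node $x$ at step $t$} if $\|R_a(t)-x\|\le3$. At most $7^\delta$ nodes are passed at each step. The triangle inequality gives the following fact.
\begin{itemize}
\item[$(*)$] If $b$ stands within distance $1$ of $x$ and $a$ does not pass $x$ at step $t\ge1$, then $a$ can move from $R_a(t-1)$ to $R_a(t)$ without seeing $b$.
\end{itemize}
Let $S(b,m)$ be the set of nodes within distance $5$ of the curve $R_b([0,m])$. Each of them is within distance $6$ of one of the points $R_b(0),\dots,R_b(m)$. Hence $|S(b,m)|\le13^\delta(m+1)$.

\paragraph{Counting passes.} For $1\le i\le p$, divide $Q$ into cubes of side $\sigma_i$, called \emph{$i$-blocks}. For an $i$-block $B$, let $\tau_i(B)=\max_{b\in B}\tau(b,m_i)$. Fix a node that attains this maximum, and call it the \emph{witness} of $B$.

For $x\in B$, let $N_i(x)$ be the number of steps $t\le\tau_i(B)$ at which $a$ passes $x$, and let $e_i(x)$ be the last of these steps. There is at least one such step, by $(*)$ applied to agent $x$ standing at its starting node. The blocks are nested and $m_i$ increases with $i$, so $N_{i+1}(x)\ge N_i(x)$.

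\begin{claim}\label{cl:gain}
For $1\le i<p$, at least $|Q|/(64\delta\,\Gamma^{1/\delta})$ nodes $x\in Q$ satisfy $N_{i+1}(x)>N_i(x)$.
\end{claim}

Divide $Q$ into cubes of side $Y\sigma_i$, called boxes. Each box is a union of $i$-blocks and lies in one $(i+1)$-block. Rank the nodes of each box by increasing value of $e_i$, breaking ties arbitrarily. By Lemma~\ref{lem:order} with $\sigma=\sigma_i$, at least $|Q|/(32\delta\Gamma^{1/\delta})$ nodes are exposed in their box.

Discard every node that belongs to $S(b,m_i)$ for the witness $b$ of some $i$-block. The number of discarded nodes is at most
\[
\frac{|Q|}{\sigma_i^\delta}\cdot13^\delta\cdot2m_i=|Q|\,\Gamma\Big(\frac2Y\Big)^\delta\le\frac{|Q|}{64\delta\,\Gamma^{1/\delta}},
\]
because $(Y/2)^\delta\ge(Y/2)^2\ge64\delta\Gamma^2$. It remains to show that every exposed node $x$ that was not discarded satisfies $N_{i+1}(x)>N_i(x)$.

Take $y$ in the box of $x$ such that $\rk(y)-\rk(x)>\Gamma r^\delta$, where $r=\|x-y\|+\sigma_i$. Let $b$ be the witness of the $i$-block of $y$, and put $m=Kr^\delta$. Then $\|b-x\|\le r\le2Y\sigma_i\le n$, and so $F(r)\le m\le m_{i+1}<\Lambda$.

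We first find a place where $b$ can wait. Consider the execution with agents $b$ and $x$ in which the adversary holds agent $x$ at its starting node. Since $F(r)\le m$, there is a $\theta\le m$ with $\|R_b(\theta)-x\|\le1$. As $x\notin S(b,m_i)$, we have $\theta>m_i$.

We next find a moment at which $b$ can go there. More than $\Gamma r^\delta\ge13^\delta(m+1)$ nodes have a rank in $[\rk(x),\rk(y)]$. So one of them, say $z$, is not in $S(b,m)$. Put $e=e_i(z)$. Then
\[
e_i(x)\le e\le e_i(y)\le\tau(b,m_i),
\]
and $R_a(e)$ is at distance more than $2$ from the curve $R_b([0,m])$.

The adversary now handles agents $a$ and $b$ in three stages.
\begin{enumerate}
\item It brings $a$ to $R_a(e)$ while $b$ covers length at most $m_i$. This is trivial if $e=0$. Otherwise, $e-1$ is $(b,m_i)$-safe, and the last unit of length covered by $a$ stays at distance more than $1$ from $R_b([0,m])$.
\item It holds $a$ at $R_a(e)$ and advances $b$ to $R_b(\theta)$.
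\item It holds $b$ there and advances $a$ step by step, stopping just before the first step $e'>e$ at which $a$ passes $x$.
\end{enumerate}
The agents do not see each other in the first two stages, nor in the third by $(*)$. Since $\Lambda$ is not safe, the step $e'\le\Lambda$ exists. Thus $e'-1$ is $(b,m_{i+1})$-safe, and $e'\le\tau(b,m_{i+1})$.

The nodes $b$ and $x$ lie in the same $(i+1)$-block, so step $e'$ is counted in $N_{i+1}(x)$. It is not counted in $N_i(x)$, because $e'>e_i(x)$. This proves the claim.

\medskip
Summing the claim over $i$, we obtain
\[
\frac{(p-1)\,|Q|}{64\delta\,\Gamma^{1/\delta}}\le\sum_{x\in Q}N_p(x)\le7^\delta(\Lambda+1)\le7^\delta\,2^{\delta+1}K\,|Q| .
\]
As $\Gamma=O(K)$, this gives $K^{1+1/\delta}=\Omega(p)=\Omega(\log n/\log\log n)$. Since $1+1/\delta=1/\gamma$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:ccl}

Proposition~\ref{prop:red} and Theorems~\ref{th:correct}, \ref{th:cost} and~\ref{th:lb}, with $g=\lceil\delta/\varepsilon\rceil$, give our main result.

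\begin{theorem}
Let $\delta\ge2$. Consider deterministic asynchronous rendezvous in the $\delta$-dimensional grid, or approach in $\R^\delta$, for location-aware agents at unknown initial distance $D$. The task can be solved at cost $O(D^\delta\log^cD)$ for every $c>\delta/(\delta+1)$, and for no $c<\delta/(\delta+1)$.
\end{theorem}

This determines the exponent of the logarithm, but not the lower-order factors. We do not know whether the exponent $\delta/(\delta+1)$ is itself attained, or whether the factor $\log\log D$ in the lower bound is an artifact of the proof. The constants of Algorithm RV grow quickly as $\varepsilon$ decreases, because of the nested loops of $\Shuffle$. A cheaper way of pushing the most recent phases seems to be the natural next step toward bounds that match up to a constant factor.

\end{document}
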